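\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Combinatorial formula for interpolation Macdonald polynomials
and columns with generic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short self-contained proof of Okounkov's combinatorial formula
for the $BC_n$ interpolation Macdonald polynomials. The idea is to attach
a free parameter to each column of a tableau, rather than to each square.
The resulting sums are symmetric by the Bender--Knuth argument and one
rational identity. A plain substitution, with no singular limit and no
normalizing factor, turns them into the combinatorial formula. Both of
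Okounkov's theorems on generic Macdonald polynomials follow as well.
\end{abstract}

\section{Introduction}

\subsection{Interpolation polynomials and tableau sums}

\subsubsection{The interpolation problem}

Let $q,t,s$ be indeterminates and fix $n\ge 1$. All partitions below have
at most $n$ parts. Put
$$
\br{u}=u+u^{-1}\,,\qquad
[i,j]=\br{s\,q^{j+1}/t^{i+1}}\,,\qquad
\boldsymbol{\la}=([1,\la_1],\dots,[n,\la_n])\,.
$$
The interpolation Macdonald polynomial $I_\mu$ of \cite{O1} is a nonzero
symmetric polynomial in $x_1,\dots,x_n$ over $\Q(q,t,s)$, of degree at
most $|\mu|$, such that
\begin{equation}\label{van}
I_\mu(\boldsymbol{\la})=0\quad\text{whenever}\quad\mu\not\subset\la\,.
\end{equation}
It exists and is unique up to a scalar. We shall not assume either fact.

\subsubsection{The formula}

Write $(a,j)$ for the square in row $a$ and column $j$. A \emph{reverse
tableau} of shape $\mu$ is a map $f$ from the squares of $\mu$ to
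$\{1,\dots,n\}$, weakly decreasing in rows and strictly decreasing in
columns. If $\mu^{(k)}$ is the diagram formed by the entries greater
than $k$, then $\mu^{(k-1)}/\mu^{(k)}$ is a horizontal strip. Macdonald's
weight of a horizontal strip $\kappa/\nu$ is
\cite[Section VI.6, Example 2(b)]{M}
\begin{equation}\label{psi}
\psi_{\kappa/\nu}=\prod_{1\le a\le b\le\ell(\nu)}
\frac{F(q^{\nu_a-\nu_b}t^{b-a})\,F(q^{\kappa_a-\kappa_{b+1}}t^{b-a})}
{F(q^{\kappa_a-\nu_b}t^{b-a})\,F(q^{\nu_a-\kappa_{b+1}}t^{b-a})}\,,
\end{equation}
where $F(v)=\prod_{e\ge0}(1-tq^ev)/(1-q^{e+1}v)$, read as a power series
in $q$. We take \eqref{psi} as a definition and set
$$
\Psi_f=\prod_{k=1}^n\psi_{\mu^{(k-1)}/\mu^{(k)}}\,,\qquad
\Pi_f=\prod_{(a,j)\in\mu}
\left(x_{f(a,j)}-\br{s\,q^{j}/t^{f(a,j)+a}}\right).
$$
The \emph{combinatorial formula} says that, up to a scalar, $I_\mu$ equals
\begin{equation}\label{T}
T_\mu=\sum_{f}\Psi_f\,\Pi_f\,,
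\end{equation}
the sum being over the reverse tableaux of shape $\mu$. The whole
difficulty is to see that $T_\mu$ is symmetric.

\subsubsection{Earlier proofs}

Okounkov first obtained the formula in \cite{O1}, from the theory of the
polynomials $I_\mu$ developed there and Macdonald's branching rule. Rains
\cite{Ra} derived it from a family of difference equations. Lascoux and
Warnaar \cite[Proposition 3.2]{LW} deduced the symmetry of $T_\mu$ from
Rains' Sears transformation for skew Macdonald polynomials, which is
itself a product of the theory of interpolation polynomials.

The only proof we know that starts from the definitions is Okounkov's
second one \cite{O3}, and it is the closest to ours.

\subsection{Generic parameters}

\subsubsection{A parameter for each square}

The proof in \cite{O3} rests on the function
$$
\rho(v)=\frac{(1-qv)(1-tv/q)}{(1-v)(1-tv)}
$$
and on the \emph{generic Macdonald polynomials}
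\begin{equation}\label{IU}
I_U=\sum_{f}\ \prod_{f(i)<f(j)}\rho(u_i/u_j)\,
\prod_{j=1}^d\left(x_{f(j)}+\br{u_j/t^{f(j)}}\right),
\end{equation}
where $U=(u_1,\dots,u_d)$ and $f$ runs over all maps
$\{1,\dots,d\}\to\{1,\dots,n\}$. Theorem 1 of \cite{O3} states that $I_U$
is symmetric in the $x_k$. Theorem 2 of \cite{O3} states that $I_\mu$ is
a renormalized limit of $I_U$, in which the $u_j$ tend to the
$(q,t)$-contents of the squares of $\mu$. The argument has four steps:
\begin{itemize}
\item[(i)] cancelling poles in a parameter $u_1$, for $n=2$;
\item[(ii)] expanding at $u_1=0$ as far as the constant term;
\item[(iii)] finding the order of the pole of each summand in the limit;
\item[(iv)] evaluating the limiting weights and showing, with the help of
auxiliary products, that their ratio to $\Psi_f$ is independent of $f$.
\end{itemize}
A homogeneous counterpart of (iii) and (iv) appears in \cite{FHSSY}.

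\subsubsection{A parameter for each column}

The limit is singular only because two adjacent squares of one column
produce the pole of $\rho$ at $1/t$. We therefore treat a column as a
single object with a single parameter. In Section \ref{s2} we define
polynomials $J_{h,U}$ for columns of arbitrary heights $h$ and prove that
they are symmetric (Theorem \ref{t1}). For columns of height one they are
the polynomials $I_U$. In Section \ref{s3} we take the columns of $\mu$
and put their parameters in a geometric progression. This gives $T_\mu$
exactly, term by term, and proves the combinatorial formula
(Theorem \ref{t2}).

Of the four steps, this proof retains only (i). Step (ii) is replaced by
the remark that $u\mapsto t/u$ exchanges the two sides of the identity to
be proved. Steps (iii) and (iv) are replaced by a table with nine entries
and a substitution.

For completeness we also prove the limit theorem of \cite{O3}
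(Theorem \ref{t3}). It is not used for the combinatorial formula. Its
proof needs (iii), but not (iv).

\subsubsection{Sources of the ingredients}

The pole cancellations in Lemma \ref{l1} and the idea of counting orders
in Theorem \ref{t3} are taken from \cite{O3}. The top degree part of
Lemma \ref{l1} is the trigonometric case of the identity by which
Ruijsenaars \cite{Ru} proved that his difference operators commute, and
the table in Section \ref{s2} is modelled on the reduction of that
commutativity to that identity. Isolating the free columns of a tableau
is the device of Bender and Knuth \cite{BK}. We do not lift their
involution to Macdonald weights; for that problem see \cite{SV}.

The column form \eqref{psicol} of the weights is the transpose of
Macdonald's formula for the Pieri coefficients \cite[Section VI.6]{M}.
Sums over subsets, with a spectral parameter for each subset, are familiar
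from the higher currents of deformed $W$-algebras, see \cite{FHSSY}.
Proposition \ref{p2} is standard, see \cite{O2}. Everything we use is
proved below.

\section{The polynomials $J_{h,U}$}\label{s2}

\subsection{Definition}

The function $\rho$ has simple poles at $1$ and $1/t$, simple zeros at
$1/q$ and $q/t$, and satisfies
\begin{equation}\label{rho}
\rho(v)=\rho\left(\frac1{tv}\right),\qquad \rho(0)=\rho(\infty)=1\,.
\end{equation}

Let $h=(h_1,\dots,h_m)$ be positive integers and let $U=(u_1,\dots,u_m)$
be indeterminates. A \emph{filling} is a sequence $C=(C_1,\dots,C_m)$ of
subsets of $\{1,\dots,n\}$ with $|C_j|=h_j$. We picture $C_j$ as a column
whose entries decrease from the top down. No condition relates different
columns. For $1\le k\le n$ put
$$
u_j(k)=u_j\,t^{-\#\{l\in C_j\,:\ l>k\}}\,,
$$
and let the weight of the letter $k$ in $C$ be
$$
W_k(C)=\prod_{j\,:\ k\in C_j}\left(x_k+\br{u_j(k)/t^k}\right)
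\prod_{i<j\,:\ k\in C_j\setminus C_i}
\rho\left(\frac{u_i(k)}{u_j(k)}\right).
$$
Summing over all fillings, define
\begin{equation}\label{J}
J_{h,U}=\sum_C\ \prod_{k=1}^n W_k(C)\,.
\end{equation}

Suppose, for example, that all $h_j=1$, so that $C_j=\{f(j)\}$. A pair
$i<j$ contributes $1$ if $f(i)=f(j)$, it contributes $\rho(u_i/u_j)$ if
$f(i)<f(j)$, and it contributes $\rho(u_i/(tu_j))=\rho(u_j/u_i)$ if
$f(i)>f(j)$. Hence
\begin{equation}\label{JI}
J_{(1,\dots,1),U}=I_U\,.
\end{equation}

\subsection{Symmetry}

\begin{Theorem}\label{t1}
For every $h$, the polynomial $J_{h,U}$ is invariant under all
permutations of $x_1,\dots,x_n$. In particular, so is $I_U$.
\end{Theorem}

We begin with the case of two letters and columns of height one.

\begin{Lemma}\label{l1}
For a finite set $U$ of indeterminates, the sum
$$
S_U(x,y)=\sum_{U=A\sqcup B}\ \prod_{a\in A}\left(x+\br{a}\right)
\prod_{b\in B}\left(y+\br{b/t}\right)\prod_{a\in A,\,b\in B}\rho(a/b)
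$$
is symmetric in $x$ and $y$.
\end{Lemma}

\begin{proof}
Let $G_U=S_U(x,y)-S_U(y,x)$. We use induction on $|U|$, starting from
$G_\emptyset=0$. Replacing every $u\in U$ by $t/u$ turns $\br{a}$,
$\br{b/t}$, $\rho(a/b)$ into $\br{a/t}$, $\br{b}$, $\rho(b/a)$. It
therefore exchanges $S_U(x,y)$ with $S_U(y,x)$, so that
\begin{equation}\label{odd}
G_{t/U}=-G_U\,.
\end{equation}
Thus it is enough to show that $G_U$ does not depend on $U$. As $G_U$ is
symmetric in the $u_j$, it is enough to show that it has no poles as a
function of $u_1\in\mathbb{P}^1$. The possible poles are simple and lie
at $0$, $\infty$, $u_j$, $t^{\pm1}u_j$ for $j\ne1$. By \eqref{odd} and
the symmetry in the $u_j$, only three need to be examined.

At $u_1=u_2$, the function $(u_1-u_2)\,G_U$ is regular and antisymmetric
in $u_1,u_2$, so it vanishes there.

As $u_1\to\infty$, we have
$S_U=(1+t^{-1})\,u_1\,S_{U\setminus\{u_1\}}+O(1)$ by \eqref{rho}. By
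induction $G_U=O(1)$.

At $u_1=u_2/t$, only the terms with $u_1\in A$ and $u_2\in B$ are
singular. Any other variable $u$ is tied to $u_1,u_2$ by the factor
$\rho(u/u_2)$ if $u\in A$, and by $\rho(u_1/u)$ if $u\in B$. By
\eqref{rho} these two factors are equal at $u_1=u_2/t$. So, up to a
factor free of $x$ and $y$, the residue of $S_U(x,y)$ is
$$
\left(x+\br{u_2/t}\right)\left(y+\br{u_2/t}\right)
S_{U\setminus\{u_1,u_2\}}(x,y)\,.
$$
By induction this is symmetric, and the residue of $G_U$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We show that \eqref{J} is symmetric in $x_k$ and $x_{k+1}$. Put
$D_j=C_j\cap\{k,k+1\}$, and group the fillings into classes according to
the sets $C_j\setminus D_j$. Within a class, the sizes $|D_j|$, the
weights $W_l$ for $l\ne k,k+1$, and the quantities $v_j=u_j(k+1)$ are
constant. Call the column $j$ \emph{free} if $|D_j|=1$. A filling in the
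class is an arbitrary choice of $k$ or $k+1$ in each free column.

Note that $u_j(k)=v_j/t$ if $k+1\in D_j$, and $u_j(k)=v_j$ otherwise.
Hence a pair $i<j$ contributes the following factor to $W_kW_{k+1}$,
where $w=v_i/v_j$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & D_j=\{k\} & D_j=\{k+1\} & D_j=\{k,k+1\}\\ \hline
D_i=\emptyset & \rho(w) & \rho(w) & \rho(w)\,\rho(tw)\\
D_i=\{k\} & 1 & \rho(w) & \rho(w)\\
D_i=\{k+1\} & \rho(w/t) & 1 & \rho(w)
\end{array}
$$
In the remaining cases, $D_j=\emptyset$ or $D_i=\{k,k+1\}$, the factor is
$1$. So the factor is constant on the class unless both columns are free.
Since $\rho(w/t)=\rho(1/w)$, two free columns contribute $1$ if they hold
the same letter, and $\rho(v_\alpha/v_\beta)$ if column $\alpha$ holds
$k$ and column $\beta$ holds $k+1$, whichever of them comes first.

As for the linear factors, a free column gives $x_k+\br{v_j/t^k}$ or
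$x_{k+1}+\br{v_j/t^{k+1}}$, and a column with both letters gives
$$
\left(x_k+\br{v_j/t^{k+1}}\right)\left(x_{k+1}+\br{v_j/t^{k+1}}\right).
$$
The sum over the class is therefore a factor symmetric in $x_k,x_{k+1}$
times $S_V(x_k,x_{k+1})$, where $V=\{v_j/t^k: j\text{ free}\}$. Now apply
Lemma \ref{l1}.
\end{proof}

\section{Specialization to the polynomials $I_\mu$}\label{s3}

\subsection{Substitution in the columns}

\begin{Theorem}\label{t2}
The polynomial $T_\mu$ is nonzero and symmetric, has degree at most
$|\mu|$, and satisfies \eqref{van}. Every polynomial with these
properties is a scalar multiple of $T_\mu$.
\end{Theorem}

This will follow from Theorem \ref{t1} and two propositions. A prime
denotes the conjugate partition.

\begin{Proposition}\label{p1}
For $h=\mu'$ and $u_j=-sq^j/t$ we have $J_{h,U}=T_\mu$.
\end{Proposition}

\begin{proof}
For $i<j$ the ratio $u_i(k)/u_j(k)$ becomes $q^{i-j}$ times a power of
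$t$, which is never a pole of $\rho$. A filling is the same thing as a
map $f$ on the squares of $\mu$ that decreases strictly in columns. If
$f(a,j)=k$, then $u_j(k)=-sq^j/t^a$, so the linear factors multiply to
$\Pi_f$.

Suppose $f$ is not a reverse tableau. Choose $j$, and then the least $a$,
such that $f(a,j-1)<f(a,j)$, and put $k=f(a,j)$. The entries of column
$j-1$ above row $a$ are at least their right neighbours, so they exceed
$k$. Its other entries are less than $k$. Thus $k\in C_j\setminus
C_{j-1}$, and both columns have exactly $a-1$ entries greater than $k$.
So $W_k$ contains the factor $\rho(1/q)=0$.

Now let $f$ be a reverse tableau, and put $\kappa=\mu^{(k-1)}$,
$\nu=\mu^{(k)}$. If $k\in C_j\setminus C_i$, then
$u_i(k)/u_j(k)=q^{i-j}t^{\kappa'_j-1-\kappa'_i}$. In view of \eqref{rho},
it remains to check that
\begin{equation}\label{psicol}
\psi_{\kappa/\nu}=\prod\rho\left(q^{j-i}\,t^{\kappa'_i-\kappa'_j}\right),
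\end{equation}
the product being over the pairs $i<j$ such that column $j$ meets
$\kappa/\nu$ and column $i$ does not. Collect the pairs with given
$a=\kappa'_j$ and $b=\kappa'_i$. Here $1\le a\le b\le\ell(\nu)$, and the
pairs in question are exactly those with $\nu_a<j\le\kappa_a$ and
$\kappa_{b+1}<i\le\nu_b$. Since $\rho(v)=F(qv)F(v/q)/F(v)^2$, the product
over them telescopes in $j$ and then in $i$, leaving the $(a,b)$ factor
of \eqref{psi}.
\end{proof}

Let $f_0$ be the reverse tableau of shape $\mu$ with columns
$C_j=\{1,\dots,\mu'_j\}$. These sets are nested, so $\Psi_{f_0}=1$ by
\eqref{psicol}.

\begin{Proposition}\label{p2}
Let $f$ be a reverse tableau of shape $\mu$. Then
$\Pi_f(\boldsymbol{\la})=0$ unless $\mu\subset\la$. Moreover,
$\Pi_f(\boldsymbol{\mu})\ne0$ if and only if $f=f_0$.
\end{Proposition}

\begin{proof}
At the point $\boldsymbol{\la}$, a square $(a,j)$ with entry $k$ gives
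the factor $[k,\la_k]-[k+a-1,j-1]$. This is zero only for $a=1$ and
$\la_k=j-1$. So, writing $k_j=f(1,j)$, we have
$\Pi_f(\boldsymbol{\la})\ne0$ if and only if $\la_{k_j}\ne j-1$ for all
$j$. The sequence $\la_{k_1},\la_{k_2},\dots$ is nonnegative and weakly
increasing. By induction on $j$, the condition is therefore equivalent to
$\la_{k_j}\ge j$ for all $j$, that is, to $k_j\le\la'_j$. But
$k_j\ge\mu'_j$, with equality only if $C_j=\{1,\dots,\mu'_j\}$. Both
claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The degree bound is clear. Symmetry follows from Theorem \ref{t1} and
Proposition \ref{p1}. Proposition \ref{p2} gives \eqref{van} and
$T_\mu(\boldsymbol{\mu})=\Pi_{f_0}(\boldsymbol{\mu})\ne0$.

In particular, the matrix $(T_\nu(\boldsymbol{\la}))$ indexed by the
partitions with $|\nu|,|\la|\le|\mu|$ is triangular with nonzero
diagonal. Its size is the dimension of the space of symmetric polynomials
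of degree at most $|\mu|$. Such a polynomial is thus determined by its
values at these points $\boldsymbol{\la}$, and \eqref{van} makes all of
them zero except the value at $\boldsymbol{\mu}$.
\end{proof}

This completes the proof of the combinatorial formula.

\subsection{Limit along the rows}

Finally, we recover Theorem 2 of \cite{O3}. Let $\mu\ne\emptyset$, index
the variables of $I_U$ by the squares of $\mu$, and let $I_\mu^{(r)}$ be
the result of setting $u_{(a,j)}=-s\,q^jr^a$, where $r$ is a new
indeterminate.

\begin{Theorem}\label{t3}
There is a nonzero $c\in\Q(q,t)$ such that
$$
\lim_{r\to1/t}\,(1-rt)^{\ell(\mu)-1}\,I_\mu^{(r)}=c\,T_\mu\,.
$$
\end{Theorem}

\begin{proof}
Consider the product of the factors $\rho$ in the term of \eqref{IU}
labelled by $f$. It contains $\rho(1/q)=0$ unless $f$ weakly decreases in
rows, so assume that it does. At $r=1/t$, the only poles and zeros then
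come from the factors $\rho(r)$ and $\rho(qr)$, and they are simple. Rows
$a-1$ and $a$ thus contribute $|P|-|Z|$ to the order of the pole, where
\begin{align*}
P&=\{\,1\le j\le\mu_a:\ f(a,j)<f(a-1,j)\,\}\,,\\
Z&=\{\,2\le j\le\mu_a:\ f(a,j)<f(a-1,j-1)\,\}\,.
\end{align*}
Since rows decrease, an index $2\le j\le\mu_a$ lies in $Z$ as soon as $j$
or $j-1$ lies in $P$. If $P=\{1,\dots,\mu_a\}$, this gives $|P|-|Z|=1$.
If $P$ omits some $j_0\le\mu_a$, then sending $j$ to $j+1$ for $j<j_0$,
and to itself for $j>j_0$, embeds $P$ in $Z$. So the order of the pole is
at most $\ell(\mu)-1$, with equality exactly for reverse tableaux.

The limit therefore exists and has the form $\sum_f c_f\,\Pi_f$, summed
over reverse tableaux, with nonzero $c_f\in\Q(q,t)$. It is symmetric by
Theorem \ref{t1} and satisfies \eqref{van} by Proposition \ref{p2}. By
Theorem \ref{t2} it equals $c\,T_\mu$ for some scalar $c$, and evaluation
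at $\boldsymbol{\mu}$ gives $c=c_{f_0}$.
\end{proof}

\end{document}
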